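\documentclass[review]{elsarticle}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\medskip\emph{Proof.}}{\hfill$\Box$\medskip}

\def\id{\mathrm{id}}

\begin{document}

\begin{frontmatter}

\title{Skew lattices and the Yang-Baxter equation: a proof from the axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cvetko-Vah and Verwimp showed that on every skew lattice the map
$r(x,y)=((x\land y)\lor x,y)$ is an idempotent set-theoretic solution of the
Yang-Baxter equation. Their argument rests on the decomposition theory and the
coset structure of skew lattices. We obtain the same theorem by a short
calculation that uses only associativity, idempotency and absorption.
\end{abstract}

\end{frontmatter}

\section*{Introduction}

The Yang-Baxter equation arose in mathematical physics, and the problem of
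solving it on sets rather than on vector spaces goes back to Drinfeld \cite{D}.
Given a non-empty set $X$, a map $r:X\times X\to X\times X$ is a
\emph{set-theoretic solution} if
\begin{equation}\label{eq:yb}
(r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r)
\end{equation}
holds on $X^3$. It is \emph{idempotent} if moreover $r^2=r$.

Lebed \cite{Leb} studied idempotent solutions, among them the map
$(x,y)\mapsto(x\land y,x\lor y)$ on a distributive lattice. Cvetko-Vah and
Verwimp \cite{CV} passed from lattices to skew lattices, whose operations need
not be commutative. Their main result \cite[Theorem 3.3]{CV} requires no
distributivity.

\begin{theorem}\label{th:intro}
On every skew lattice $(S,\land,\lor)$, the map $r(x,y)=((x\land y)\lor x,y)$
satisfies $r^2=r$ and the Yang-Baxter equation \eqref{eq:yb}.
\end{theorem}

The proof in \cite{CV}, which is the only earlier one we know of, uses Leech's
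decomposition theorems \cite{L1} to treat left handed and right handed skew
lattices separately. In the right handed case $(x\land y)\lor x$ is the lower
update of $x$ by $y$, studied in \cite{update}. The required identity for
updates is then derived from the regularity of skew lattices \cite{L1}, the
bijections between cosets in comparable $\mathcal D$-classes \cite{L6}, and the
description of updates by cosets \cite{update}.

The proof given here uses none of these results and has no case distinction.
We derive the identity $((x\land y)\lor x)\land y=x\land y$ from the axioms.
One further absorption then gives a rule that contains both $r^2=r$ and
\eqref{eq:yb}.

Three ingredients have precedents. The componentwise expansion of \eqref{eq:yb}
is the one in \cite{CV}. For right handed skew lattices, the identity above is a
known property of the lower update \cite{update}. Finally, the auxiliary element
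$b$ in Lemma~\ref{lemma:key} is a one-sided version of the covering element with
which Leech proves regularity \cite[Lemma 2.1.4]{Lbook}, and the equality $xb=a$
verified there is a standard fact about bands.

Section 1 fixes notation and records some immediate consequences of absorption.
Section 2 proves the theorem and then recovers the solution given by the lower
update.

\section{Preliminaries}

We write $xy$ for $x\land y$, and let this product bind more tightly than
$\lor$. In this notation, a \emph{skew lattice} \cite{L1} is a set $S$ with two
associative and idempotent operations subject to the \emph{absorption laws}
\[
x(x\lor y)=x=x\lor xy,\qquad (x\lor y)y=y=xy\lor y.
\]

\begin{lemma}\label{lemma:abs}
Let $x,y$ be elements of a skew lattice.
\begin{itemize}
\item[(i)] If $a=xy\lor x$, then $ax=x$, $xa=a$ and $xya=xy$.
\item[(ii)] If $b=x\lor yx$, then $xb=x$, $bx=b$ and $byx=yx$.
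\end{itemize}
\end{lemma}

\begin{proof}
In each part, the first and the third equality are instances of absorption. For
the second equality in (i), note that $x\lor a=(x\lor xy)\lor x=x$, so
$xa=(x\lor a)a=a$. Likewise $b\lor x=x\lor(yx\lor x)=x$, so $bx=b(b\lor x)=b$.
\end{proof}

\section{The solution associated with an arbitrary skew lattice}

Throughout this section $S$ is a skew lattice, and for $x,y\in S$ we put
\[
x*y=xy\lor x.
\]

\begin{lemma}\label{lemma:key}
For all $x,y\in S$ we have $(x*y)y=xy$.
\end{lemma}

\begin{proof}
Let $a=x*y$ and $b=a\lor ya$. Lemma~\ref{lemma:abs}(i) for the pair $x,y$ and
Lemma~\ref{lemma:abs}(ii) for the pair $a,y$ give
\[
ax=x,\quad xa=a,\quad xya=xy,\qquad ab=a,\quad ba=b,\quad bya=ya.
\]
In particular $x=abx$ and $b=bxa$. Since $bx$ is idempotent,
\[
xb=a(bx)(bx)a=(ab)(xa)=a.
\]
Since $ay$ is idempotent, it follows that
\[
ay=ayay=x(bya)y=(xya)y=xy.
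\]
\end{proof}

We now prove Theorem~\ref{th:intro}, restated in this notation.

\begin{theorem}\label{th:main}
The map $r(x,y)=(x*y,y)$ on $S\times S$ satisfies $r^2=r$ and \eqref{eq:yb}.
\end{theorem}

\begin{proof}
We claim that for all $x,y,w\in S$,
\begin{equation}\label{eq:rule}
yw=w\ \text{ and }\ wy=y\quad\Longrightarrow\quad (x*y)*w=x*w.
\end{equation}
Indeed, Lemma~\ref{lemma:key} gives $(x*y)w=(x*y)yw=xyw=xw$. As $xy=(xw)y$,
absorption yields
\[
(x*y)*w=(x*y)w\lor xy\lor x=xw\lor(xw)y\lor x=xw\lor x=x*w.
\]

The hypothesis of \eqref{eq:rule} holds for $w=y$, and by
Lemma~\ref{lemma:abs}(i) it holds for $w=y*z$. Hence, for all $x,y,z\in S$,
\begin{equation}\label{eq:two}
(x*y)*y=x*y,\qquad (x*y)*(y*z)=x*(y*z).
\end{equation}
The first identity says that $r^2=r$. Moreover,
\begin{align*}
(r\times\id)(\id\times r)(r\times\id)(x,y,z)&=\bigl((x*y)*(y*z),\;y*z,\;z\bigr),\\
(\id\times r)(r\times\id)(\id\times r)(x,y,z)&=\bigl(x*(y*z),\;(y*z)*z,\;z\bigr),
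\end{align*}
and these triples are equal by \eqref{eq:two}.
\end{proof}

This completes the proof of the main theorem. The solution given by the
\emph{lower update} $x\lfloor y\rfloor=yxy\lor x\lor yxy$
\cite[Corollary 3.4]{CV} can now be obtained without cosets as well. For this
corollary alone we quote results of Leech \cite{L1}. A skew lattice is
\emph{right handed} if it satisfies $xyx=yx$, or equivalently
$x\lor y\lor x=x\lor y$. It is \emph{left handed} if it satisfies $xyx=xy$, or
equivalently $x\lor y\lor x=y\lor x$. By \cite[Theorem 1.15]{L1}, every skew
lattice embeds in the direct product of a left handed and a right handed one.

\begin{corollary}
On every skew lattice, $(x,y)\mapsto(x\lfloor y\rfloor,y)$ is an idempotent
solution of \eqref{eq:yb}.
\end{corollary}

\begin{proof}
In a right handed skew lattice $x\lfloor y\rfloor=x*y$. In a left handed one
$x\lfloor y\rfloor=x\lor yx$, which is $x*y$ computed in the skew lattice
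obtained by reversing the order of the arguments in both operations.
Theorem~\ref{th:main} therefore applies in both cases. The assertion amounts to
a set of identities, so it passes to direct products and subalgebras.
\end{proof}

\end{document}
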